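\documentclass[11pt]{article}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\head}{\mathit{head}}
\newcommand{\tail}{\mathit{tail}}

\begin{document}

\title{Planar and Toroidal Morphs, One Coordinate at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give more elementary proofs, with stronger conclusions, of the two morphing theorems of Erickson and Lin. Both proofs rest on the fact that convex drawings that agree in one coordinate are joined by a unidirectional linear morph.

In the plane, we observe that replacing all the barycentric weights at one \emph{vertex} moves every vertex along parallel lines. It follows that two drawings of a 3-connected $n$-vertex graph with the same convex outer face are joined by $2n-6$ unidirectional steps, computable in $O(n^{1+\omega/2})$ time. Erickson and Lin's bound is $4.5n-15$. For convex drawings their bound drops from $3n-9$ to $n-3$.

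On the flat torus, we show that asymmetric weights are unnecessary: every convex drawing is a single unidirectional step away from a spring embedding with \emph{symmetric} weights. We obtain morphs between isotopic essentially 3-connected drawings with $O(n^{\omega/2})$ time for preprocessing and for each frame, with no unsolvable linear systems to repair. The same argument gives piecewise-linear toroidal morphs without edge collapses, which answers a question of Erickson and Lin.
\end{abstract}

\section{Introduction}

A morph deforms one straight-line drawing of a graph continuously into another, keeping the edges straight and never letting them cross. A convenient way to build morphs is to describe each drawing by weights, so that every vertex is a weighted average of its neighbors, and then to change the weights.

Erickson and Lin~\cite{EL} used this method to prove two theorems. The first says that drawings of a 3-connected planar graph with the same convex outer face are joined by at most $4.5n-15$ unidirectional linear steps, computable in $O(n^{1+\omega/2})$ time. The second says that isotopic essentially 3-connected geodesic drawings on the flat torus are joined by a morph in which any frame can be computed in $O(n^{\omega/2})$ time, after $O(n^{\omega/2})$ preprocessing. We derive both theorems from the classical spring-embedding theorems and one short lemma.

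\subsection{Related Work}

\subsubsection{Planar Morphs}

Cairns~\cite{Cairns} and Thomassen~\cite{Thomassen} proved that planar morphs exist by collapsing edges. Alamdari et al.~\cite{Alamdari} refined this approach to $O(n)$ unidirectional steps, which is asymptotically optimal. Angelini et al.~\cite{Angelini} achieved $O(n)$ steps between convex drawings while preserving convexity, and Kleist et al.~\cite{Kleist} achieved $O(n)$ steps from any 3-connected drawing to a convex one.

Floater and Gotsman~\cite{FG} instead interpolate the weights in Floater's version~\cite{Floater} of Tutte's theorem~\cite{Tutte}. Erickson and Lin~\cite{EL} made this method piecewise linear by changing the weights of one edge at a time. They handle non-convex faces in a second phase, which inserts auxiliary edges and then deletes them one by one. Theirs is the simplest earlier proof we know.

\subsubsection{Toroidal Morphs}

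Tutte's theorem holds on the torus for symmetric weights~\cite{CdV,DF,Lovasz,GGT}, so drawings that have symmetric weights can be morphed by interpolating them~\cite{CPV}. However, some convex drawings have only asymmetric weights, and interpolating these can produce linear systems with no solution~\cite{SF,EL}.

Chambers, Erickson, Lin, and Parsa~\cite{CELP} gave the first general algorithm, using edge collapses, a case analysis of 6-regular triangulations, and a perturbation argument. Erickson and Lin~\cite{EL} gave a much shorter proof. They rescale the asymmetric weights by a left null vector of the Laplacian, whose positivity follows from the directed matrix-tree theorem or from Perron--Frobenius. Luo, Wu, and Zhu~\cite{LWZ} restore solvability by a flow on the space of weights. Luo and Luo~\cite{LL} recently carried weight interpolation over to hyperbolic surfaces; for the torus, they report the algorithms of~\cite{CELP} and~\cite{EL}.

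\subsection{New Results}

Our planar algorithm changes the weights of one vertex at a time. The reason this works takes one sentence: in the coordinate orthogonal to that vertex's displacement, the vertex does not move, so by the maximum principle nothing moves. We need no edge deletions, zero weights, or edge counts, and the number of steps falls by more than half.

On the torus, we avoid the solvability problem altogether. We find a direction in which orienting all edges upward gives a strongly connected digraph. A positive circulation in this digraph provides symmetric weights that balance one coordinate of the given drawing. One unidirectional step then reaches a symmetric spring embedding. This combinatorial argument replaces the asymmetric toroidal embedding theorem, mean-value coordinates, the null vector of the Laplacian, and the theory of morphable weights used in~\cite{EL}. It also gives a piecewise-linear morph with at most $6n+6$ steps and no edge collapses.

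To our knowledge, the vertex step (Lemma~\ref{L:vertex}) and the two toroidal lemmas (Lemmas~\ref{L:direction} and~\ref{L:spring}) are new. The other ideas are borrowed, although we prove everything we need from them:
\begin{itemize}
\item Changing weights piece by piece is the strategy of Erickson and Lin, and the single-edge step in Theorem~\ref{T:torus-pl} is due to Chambers et al.~\cite[Lemma~5.1]{CELP}.
\item The geometric half of Lemma~\ref{L:slide} is known~\cite{Alamdari,Angelini,CELP}, as is the reduction in Lemma~\ref{L:reduce}~\cite[Theorem~8.1]{CELP}.
\item In the plane, Chrobak, Goodrich, and Tamassia~\cite{CGT} used flows to find symmetric weights that realize a prescribed coordinate, and Kleist et al.~\cite{Kleist} used coordinate-preserving Tutte drawings for morphing.
\end{itemize}

\section{Definitions and Notation}

Each edge consists of two opposite \emph{darts}. A \emph{weight vector} $\lambda$ gives every dart a positive weight; it is \emph{symmetric} if opposite darts have equal weights. A drawing gives every vertex $v$ a position $p_v\in\R^2$ and every dart $d$ a displacement vector $\Delta_d$. The \emph{force} on a vertex $u$ is
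\[
	F^\lambda_u=\sum_{d:\ \tail(d)=u}\lambda_d\,\Delta_d .
\]
All drawings have straight edges and no crossings. A drawing is \emph{convex} if every bounded face is a strictly convex polygon. A morph is \emph{linear} if every vertex moves with constant velocity, and \emph{unidirectional} if these velocities are also parallel. For brevity we call a unidirectional linear morph a \emph{slide}.

\subsection{Planar Graphs}

In the plane, $\Delta_d=p_{\head(d)}-p_{\tail(d)}$. Our planar graphs are 3-connected, and their outer boundaries are convex polygons. Two drawings of the same graph are \emph{compatible} if they have the same oriented faces and every outer vertex has the same position in both. By Whitney's theorem, isomorphic drawings with the same outer face are compatible.

\begin{theorem}[Tutte~\cite{Tutte}, Floater~\cite{Floater}; see also~\cite{GGT}]
\label{T:tutte}
Let $\Gamma$ be a planar drawing of a 3-connected graph with a convex outer boundary, and let $\lambda$ be a weight vector. Exactly one placement of the vertices agrees with $\Gamma$ on the outer vertices and has $F^\lambda_u=0$ at every interior vertex $u$. This placement is a convex drawing $\Gamma^\lambda$ compatible with $\Gamma$.
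\end{theorem}

\subsection{Torus Graphs}

A geodesic drawing on the flat torus $\R^2/\Z^2$ is the projection of a $\Z^2$-periodic plane drawing, its \emph{universal cover}. Loops and parallel edges are allowed. A \emph{coordinate representation} consists of the positions $p_v$ and a translation vector $\tau_d\in\Z^2$ for each dart, such that $\Delta_d=p_{\head(d)}+\tau_d-p_{\tail(d)}$. Our torus drawings are \emph{essentially 3-connected}, which means that their universal covers are 3-connected, and convexity refers to the faces of the cover. By Euler's formula there are at most $3n$ edges.

Two torus drawings of the same graph are \emph{compatible} if they have the same oriented faces and the same translation vectors. Representations of isotopic drawings can be made compatible in $O(n)$ time~\cite[Theorem~A.1]{CELP}. We fix a root vertex $r$ and assume that $p_r=0$ in every torus drawing. Arranging this for two input drawings costs two translations, each of which is a slide.

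\begin{theorem}[Y.~Colin de Verdi\`ere~\cite{CdV}; see also~\cite{DF,Lovasz,GGT}]
\label{T:cdv}
Let $\Gamma$ be an essentially 3-connected torus drawing, and let $w$ be a \emph{symmetric} weight vector. Exactly one placement of the vertices has the translation vectors of $\Gamma$, has $p_r=0$, and has $F^w_u=0$ at every vertex $u$. This placement is a convex drawing $\Gamma^w$ compatible with $\Gamma$.
\end{theorem}

On both surfaces, the drawing associated with a weight vector is unchanged if $\Gamma$ is replaced by a compatible drawing. It can be computed in $O(n^{\omega/2})$ time by nested dissection~\cite{LRT,AY,AD}, where $\omega>2$ is any exponent for matrix multiplication. We work on a real RAM, and we use only comparisons and the four arithmetic operations.

\subsection{Slides}

The next two lemmas hold both in the plane and on the torus.

\begin{lemma}
\label{L:slide}
Let $\Gamma$ and $\Gamma'$ be compatible convex drawings, $\theta\in\R^2$ a non-zero vector, $\lambda$ a weight vector, and $S$ a non-empty set of vertices. Suppose that $\theta\cdot p_u=\theta\cdot p'_u$ for all $u\in S$, and that $\theta\cdot F^\lambda_u=0$ in both drawings for all $u\notin S$. Then linear interpolation from $\Gamma$ to $\Gamma'$ is a slide through convex drawings.
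\end{lemma}

\begin{proof}
The function $g(u)=\theta\cdot(p'_u-p_u)$ vanishes on $S$. Subtracting the two force equations shows that at every other vertex, $g$ is a positively weighted average of its values at the neighbors. If $g$ had a positive maximum or a negative minimum, that value would spread from neighbor to neighbor until it reached $S$. Thus $g=0$. Taking $\theta$ to be vertical, we see that all vertices move horizontally.

Triangulate the bounded faces of both drawings with the same diagonals. Let $\varphi\colon\R^2\to\R^2$ be the homeomorphism that maps each triangle of $\Gamma$ affinely onto its counterpart in $\Gamma'$. In the plane, $\varphi$ is the identity on the outer face; on the torus, it acts on the universal cover and commutes with $\Z^2$. The map $\varphi$ preserves each horizontal line and moves points a bounded distance, so it is an increasing bijection of each horizontal line. The same is then true of $\varphi_t=(1-t)\,\mathrm{id}+t\varphi$ for $0\le t\le1$. The interpolated drawing is $\varphi_t(\Gamma)$, so it has no crossings. Finally, because all motion is horizontal, the determinant of two consecutive edges of a face is affine in $t$. It is positive at both ends, so the faces stay strictly convex.
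\end{proof}

\begin{lemma}
\label{L:reduce}
In $O(n^{\omega/2})$ time, morphing between two compatible drawings reduces to concatenating two morphs, each between compatible \emph{convex} drawings with the same $n$ vertices.
\end{lemma}

\begin{proof}
Call the drawings $\Gamma_0$ and $\Gamma_1$, and let $\Gamma_*$ be the compatible convex drawing with all weights equal to $1$. Triangulate the bounded faces of $\Gamma_i$ in $O(n\log n)$ time to obtain $T_i$. The faces of $\Gamma_*$ are strictly convex, so inserting the same diagonals into $\Gamma_*$ gives a triangulation $T_i^*$ compatible with $T_i$. Triangulations are convex, and adding edges preserves (essential) 3-connectivity. Morph $T_0$ to $T_0^*$ and then $T_1^*$ to $T_1$, and hide the diagonals.
\end{proof}

\section{Morphing Planar Graphs Vertex by Vertex}

\begin{lemma}
\label{L:vertex}
If weight vectors $\lambda$ and $\lambda'$ differ only on darts leaving one interior vertex $v$, then $\Gamma^\lambda$ and $\Gamma^{\lambda'}$ are joined by a slide through convex drawings.
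\end{lemma}

\begin{proof}
In both drawings, $F^\lambda_u=0$ at every interior vertex $u\ne v$. Apply Lemma~\ref{L:slide}, where $S$ consists of $v$ and the outer vertices, and $\theta$ is orthogonal to $p'_v-p_v$.
\end{proof}

Every convex drawing equals $\Gamma^\lambda$ for weights $\lambda$ that can be found in $O(n)$ time. Indeed, all angles at an interior vertex $u$ are less than $\pi$, so the vector $-\sum_{\tail(d)=u}\Delta_d$ is a non-negative combination of two consecutive vectors $\Delta_d$ at $u$. Give every dart leaving $u$ weight $1$, and add these two coefficients to the corresponding weights. Then $F^\lambda_u=0$.

\begin{figure}[htb]
\centering
\fbox{\begin{minipage}{0.7\linewidth}
\begin{tabbing}
\quad\=\quad\=\kill
\underline{\textsc{VertexByVertex}$(\Gamma_0,\Gamma_1)$:}\\
\>find weights $\lambda$ and $\mu$ with $\Gamma^\lambda=\Gamma_0$ and $\Gamma^\mu=\Gamma_1$\\
\>for each interior vertex $v$\\
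\>\>$\lambda_d\gets\mu_d$ for every dart $d$ leaving $v$\\
\>\>slide to $\Gamma^\lambda$
\end{tabbing}
\end{minipage}}
\caption{The planar algorithm for convex drawings.}
\label{F:algo}
\end{figure}

The algorithm in Fig.~\ref{F:algo} ends at $\Gamma_1$, and Lemma~\ref{L:vertex} justifies each of its steps. It solves one linear system for each of the at most $n-3$ interior vertices. We conclude:

\begin{theorem}
\label{T:convex}
Two convex drawings of a 3-connected $n$-vertex planar graph with the same convex outer face are joined by a convexity-preserving morph with at most $n-3$ unidirectional linear steps, computable in $O(n^{1+\omega/2})$ time.%
\footnote{The bounds on steps and time also hold for compatible convex drawings that are not 3-connected. Triangulate both with the same diagonals, and cut along the edges that join two outer vertices. Each piece is a triangle or is 3-connected, and has the same convex boundary in both drawings. Morph the pieces in turn. We do not claim that the original faces stay convex in this case.}
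\end{theorem}

Lemma~\ref{L:reduce} immediately gives the general case.

\begin{theorem}
\label{T:planar}
Two straight-line drawings of a 3-connected $n$-vertex planar graph with the same convex outer face are joined by a morph with at most $2n-6$ unidirectional linear steps, computable in $O(n^{1+\omega/2})$ time.
\end{theorem}

\section{Symmetric Weights Suffice on the Flat Torus}

Given a direction $\theta$, call a dart $d$ \emph{upward} if $\theta\cdot\Delta_d>0$, and call a directed cycle upward if all its darts are upward.

\begin{lemma}
\label{L:direction}
Every convex torus drawing has a direction $\theta$, orthogonal to no edge, for which the upward darts form a strongly connected digraph on all the vertices. Such a direction can be found in $O(n\log n)$ time.
\end{lemma}

\begin{proof}
All angles are less than $\pi$, so for every $\theta$, each vertex has an upward dart leaving it and an upward dart entering it. Walking forward or backward along upward darts from any vertex therefore leads to an upward cycle $C$. Its homology class $[C]=\sum_{d\in C}\tau_d=\sum_{d\in C}\Delta_d$ satisfies $\theta\cdot[C]>0$. Call the direction of the non-zero vector $[C]$ the \emph{heading} of $C$.

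The directions orthogonal to edges cut the circle of directions into $O(n)$ cells, alternately points and open arcs, and the set of upward darts is constant on each cell. Choose one upward cycle for each cell. The cycles of opposite cells have different headings, so the cycles $A$ and $B$ of some two adjacent cells have different headings. One of these cells is an arc and the other is its endpoint. Being upward is an open condition, so \emph{both} cycles are upward for any $\theta$ in the arc. Binary search over the sorted cells finds this arc after $O(\log n)$ walks, each taking $O(n)$ time.

The headings of $A$ and $B$ are different, and they are not opposite because both cycles are upward. So $[A]$ and $[B]$ are linearly independent. On the torus, cycles with independent classes intersect, and in a crossing-free drawing they must share a vertex. Thus $A$ meets $B$, and every upward cycle meets $A$ or $B$. It follows that every vertex can reach, and can be reached from, the strongly connected subgraph $A\cup B$.
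\end{proof}

\begin{lemma}
\label{L:spring}
Given a convex torus drawing $\Gamma$, we can find in $O(n\log n)$ time a symmetric weight vector $w$ such that $\Gamma$ and $\Gamma^w$ are joined by a slide through convex drawings.
\end{lemma}

\begin{proof}
Take $\theta$ from Lemma~\ref{L:direction}. In the upward digraph, fix a spanning tree directed away from $r$ and another directed toward $r$. Use these trees to extend each upward dart to a closed walk through $r$. The sum of these walks is a circulation $f$ that is positive on every upward dart, and summing over subtrees computes $f$ in $O(n)$ time. Give each upward dart $d$ and its reversal the weight $f_d/(\theta\cdot\Delta_d)$. Then at every vertex $u$ of $\Gamma$,
\[
	\theta\cdot F^w_u=(\text{flow leaving $u$})-(\text{flow entering $u$})=0 .
\]
The forces also vanish in $\Gamma^w$, so Lemma~\ref{L:slide} applies with $S=\{r\}$.
\end{proof}

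\begin{theorem}
\label{T:torus}
Any two isotopic essentially 3-connected geodesic drawings on the flat torus are joined by a morph, which preserves convexity if both drawings are convex. Given their coordinate representations and $O(n^{\omega/2})$ preprocessing time, any frame of the morph can be computed in $O(n^{\omega/2})$ time.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:reduce}, we may assume that the drawings $\Gamma_0$ and $\Gamma_1$ are compatible and convex. Lemma~\ref{L:spring} gives symmetric weights $w_0$ and $w_1$ and a slide from each $\Gamma_i$ to $\Gamma^{w_i}$. The weights $w_t=(1-t)w_0+tw_1$ are positive and symmetric, so Theorem~\ref{T:cdv} gives a convex drawing $\Gamma^{w_t}$ for $0\le t\le1$. As the unique solution of its linear system, this drawing depends continuously on $t$. Slide from $\Gamma_0$ to $\Gamma^{w_0}$, follow $\Gamma^{w_t}$, and slide from $\Gamma^{w_1}$ to $\Gamma_1$. Preprocessing solves $O(1)$ linear systems, and each frame requires at most one more.
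\end{proof}

Because all our weights are symmetric, we are also free to change them one edge at a time.

\begin{theorem}
\label{T:torus-pl}
Any two isotopic essentially 3-connected geodesic drawings on the flat torus are joined by a morph with at most $6n+6$ unidirectional linear steps, computable in $O(n^{1+\omega/2})$ time.
\end{theorem}

\begin{proof}
Suppose symmetric weight vectors $w$ and $w'$ differ only on one edge $e$, and let $\theta$ be orthogonal to $e$ in $\Gamma^w$. Then in $\Gamma^w$ we have $\theta\cdot F^{w'}_u=\theta\cdot F^w_u=0$ for every vertex $u$. Lemma~\ref{L:slide}, with weights $w'$ and $S=\{r\}$, gives a slide from $\Gamma^w$ to $\Gamma^{w'}$. We can therefore replace the interpolation from $w_0$ to $w_1$ in the previous proof with at most $3n$ slides, each requiring one linear system. So compatible convex drawings are joined by at most $3n+2$ slides. Lemma~\ref{L:reduce} doubles this number, and moving the root to the origin in both inputs adds two.
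\end{proof}

\section{Open Questions}

As a further application of morphable weights, Erickson and Lin show that the space of convex drawings in an isotopy class is homotopy equivalent to the torus; see also~\cite{LWZ}. We have not reproved that result, because our choice of direction need not vary continuously with the drawing. Can it be derived from symmetric weights alone?

The factor of two between Theorems~\ref{T:convex} and~\ref{T:planar} comes from the detour through $\Gamma_*$. Do $n+O(1)$ steps suffice for all 3-connected drawings with the same convex outer face?

Finally, slides rely on parallel lines. We do not know what should replace them on hyperbolic surfaces, where weight interpolation works~\cite{LL} but gives no explicit trajectories.

\begin{thebibliography}{99}\small

\bibitem{Alamdari} S.~Alamdari, P.~Angelini, F.~Barrera-Cruz, T.~M. Chan, G.~Da~Lozzo, G.~Di~Battista, F.~Frati, P.~Haxell, A.~Lubiw, M.~Patrignani, V.~Roselli, S.~Singla, and B.~T. Wilkinson. How to morph planar graph drawings. \emph{SIAM J. Comput.} 46(2):824--852, 2017.

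\bibitem{AD} L.~Aleksandrov and H.~Djidjev. Linear algorithms for partitioning embedded graphs of bounded genus. \emph{SIAM J. Discrete Math.} 9(1):129--150, 1996.

\bibitem{AY} N.~Alon and R.~Yuster. Matrix sparsification and nested dissection over arbitrary fields. \emph{J. ACM} 60(4), 2013.

\bibitem{Angelini} P.~Angelini, G.~Da~Lozzo, F.~Frati, A.~Lubiw, M.~Patrignani, and V.~Roselli. Optimal morphs of convex drawings. \emph{Proc. 31st Symp. Comput. Geom.}, 2015. arXiv:1503.09021.

\bibitem{Cairns} S.~S. Cairns. Deformations of plane rectilinear complexes. \emph{Amer. Math. Monthly} 51(5):247--252, 1944.

\bibitem{CELP} E.~W. Chambers, J.~Erickson, P.~Lin, and S.~Parsa. How to morph graphs on the torus. \emph{Proc. 32nd ACM-SIAM Symp. Discrete Algorithms}, 2021. arXiv:2007.07927.

\bibitem{CGT} M.~Chrobak, M.~T. Goodrich, and R.~Tamassia. Convex drawings of graphs in two and three dimensions. \emph{Proc. 12th Symp. Comput. Geom.}, 319--328, 1996.

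\bibitem{CPV} \'E.~Colin de Verdi\`ere, M.~Pocchiola, and G.~Vegter. Tutte's barycenter method applied to isotopies. \emph{Comput. Geom.} 26(1):81--97, 2003.

\bibitem{CdV} Y.~Colin de Verdi\`ere. Comment rendre g\'eod\'esique une triangulation d'une surface? \emph{Enseign. Math.} 37:201--212, 1991.

\bibitem{DF} O.~Delgado-Friedrichs. Equilibrium placement of periodic graphs and convexity of plane tilings. \emph{Discrete Comput. Geom.} 33(1):67--81, 2005.

\bibitem{EL} J.~Erickson and P.~Lin. Planar and toroidal morphs made easier. \emph{J. Graph Algorithms Appl.} 27(2):95--118, 2023. arXiv:2106.14086.

\bibitem{Floater} M.~S. Floater. Parametric tilings and scattered data approximation. \emph{Int. J. Shape Modeling} 4:165--182, 1998.

\bibitem{FG} M.~S. Floater and C.~Gotsman. How to morph tilings injectively. \emph{J. Comput. Appl. Math.} 101:117--129, 1999.

\bibitem{GGT} S.~J. Gortler, C.~Gotsman, and D.~Thurston. Discrete one-forms on meshes and applications to 3D mesh parameterization. \emph{Comput. Aided Geom. Design} 23(2):83--112, 2006.

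\bibitem{Kleist} L.~Kleist, B.~Klemz, A.~Lubiw, L.~Schlipf, F.~Staals, and D.~Strash. Convexity-increasing morphs of planar graphs. \emph{Comput. Geom.} 84:69--88, 2019.

\bibitem{LRT} R.~J. Lipton, D.~J. Rose, and R.~E. Tarjan. Generalized nested dissection. \emph{SIAM J. Numer. Anal.} 16(2):346--358, 1979.

\bibitem{Lovasz} L.~Lov\'asz. Discrete analytic functions: An exposition. \emph{Surveys in Differential Geometry} IX, 241--273, 2004.

\bibitem{LL} Y.~Luo and Y.~Luo. Morphing graphs on hyperbolic surfaces. arXiv:2607.21469, 2026.

\bibitem{LWZ} Y.~Luo, T.~Wu, and X.~Zhu. The deformation spaces of geodesic triangulations of flat tori. arXiv:2107.05159, 2021.

\bibitem{SF} D.~Steiner and A.~Fischer. Planar parameterization for closed 2-manifold genus-1 meshes. \emph{Proc. 9th ACM Symp. Solid Modeling Appl.}, 2004.

\bibitem{Thomassen} C.~Thomassen. Deformations of plane graphs. \emph{J. Combin. Theory Ser. B} 34(3):244--257, 1983.

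\bibitem{Tutte} W.~T. Tutte. How to draw a graph. \emph{Proc. London Math. Soc.} 13:743--767, 1963.

\end{thebibliography}

\end{document}
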